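\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma1}{}[section]
\newenvironment{lemma}{\begin{lemma1}{\bf Lemma.}}{\end{lemma1}}
\newenvironment{theorem}{\begin{lemma1}{\bf Theorem.}}{\end{lemma1}}
\newenvironment{proposition}{\begin{lemma1}{\bf Proposition.}}{\end{lemma1}}
\newenvironment{corollary}{\begin{lemma1}{\bf Corollary.}}{\end{lemma1}}
\newenvironment{example}{\begin{lemma1}{\bf Example.}\rm}{\end{lemma1}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\DeclareMathOperator{\rk}{rk}

\title[Fibrations on manifolds with split tangent bundle]{Rationally connected fibrations on manifolds with split tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a compact K\"ahler manifold with split tangent bundle becomes, after blow-ups that preserve the splitting, a fibre product over a smooth model of its rational quotient. There is one factor for each summand, and no hypothesis on the ranks or on integrability. This answers a question of H\"oring. For a rationally connected fibration that is already holomorphic over a smooth base no blow-up is needed.
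\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A {\em split manifold} is a complex manifold $X$ together with a decomposition $T_X=V_1\oplus\dots\oplus V_k$ into subbundles, some of which may be zero. Suppose that $X$ is compact K\"ahler. For two integrable factors, Beauville's conjecture \cite{Bea00} that the universal covering is a product was recently proved in \cite{OAI26a}, after partial results in \cite{BPT06,H07,DPPT22}. On a uniruled manifold the factors need not be integrable, and one turns to the rational quotient map. H\"oring showed that its general fibre $Z$ satisfies $T_Z=\bigoplus_j (T_Z\cap V_j|_Z)$, and he deduced the following result.

\begin{theorem} \cite{H08} \label{thmhoering}
Let $X$ be a uniruled compact K\"ahler manifold with $T_X=V_1\oplus V_2$. If one of the bundles $T_Z\cap V_j|_Z$ is integrable, there are almost holomorphic fibrations $\phi_j:X\dashrightarrow Y_j$ whose general fibres $F_j$ are rationally connected and satisfy $T_{F_j}=(T_Z\cap V_j)|_{F_j}$.
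\end{theorem}

The integrability hypothesis is now known to hold always \cite{OAI26b}. The conclusion, however, only describes $X$ near a general fibre. H\"oring asked whether the indeterminacies of the $\phi_j$ can be resolved by a manifold that is still split \cite[Sect. 3]{H08}. He also proposed to look for a holomorphic fibration whose base and general fibre both have an integrable splitting, and constructed one when $X$ is projective and all the $V_j$ have rank at most two. In the K\"ahler case the flatness of $\phi_j$ and the smoothness of $Y_j$ were left open even in rank two. The closest later work that we know is \cite[Sect. 3]{H26}, where a splitting is pushed down along Mori fibre spaces and certain equidimensional fibrations with fibres tangent to one factor.

In this paper we settle these questions in every rank. Let $Y$ be a second split manifold, with $T_Y=W_1\oplus\dots\oplus W_k$. We call a holomorphic map $f:X\to Y$ {\em compatible} if $Tf(V_i)\subset f^*W_i$ for all $i$. We say that it is {\em of type $j$} if moreover it is proper and
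\[
Tf:V_i\longrightarrow f^*W_i \quad\mbox{is an isomorphism for every } i\neq j.
\]
Such a map carries a connection, not necessarily flat, along all the factors except $W_j$. For example, the blow-up of a submanifold $S\subset Y$ with $W_i|_S\subset T_S$ for all $i\neq j$ is split and of type $j$. We call it a {\em blow-up of type $j$}. A fibre product of maps of pairwise different types is always smooth and split (lemma \ref{lemmaproduct}). Our main result is the converse.

\begin{theorem} \label{thmmain}
Let $X$ be a compact K\"ahler manifold with $T_X=\bigoplus_{j=1}^k V_j$. Let $\psi$ be an almost holomorphic fibration on $X$ with rationally connected general fibre $Z$, for instance the rational quotient map, and set $d_j:=\rk (T_Z\cap V_j|_Z)$. Then there exist
\begin{enumerate}
\item a modification $X'\to X$, isomorphic near $Z$, which is a finite sequence of blow-ups, each of some type $j$ with $1\leq d_j\leq \rk V_j-2$;
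\item split compact K\"ahler manifolds $Y,X_1,\dots,X_k$ and fibrations $X_j\to Y$ of type $j$, with rationally connected general fibre $F_j$ of dimension $d_j$;
\item an isomorphism of split manifolds
\[
X'\simeq X_1\times_Y X_2\times_Y\dots\times_Y X_k
\]
under which $X'\to Y$ is a holomorphic model of $\psi$.
\end{enumerate}
\end{theorem}

On $X'$ the map $\phi_j$ is the projection that forgets $X_j$, so it is a holomorphic fibration onto a split K\"ahler manifold. The blow-ups serve only to make $\psi$ holomorphic over a smooth base. Once this is done we apply the next statement, which needs neither compactness nor flatness.

\begin{theorem} \label{thmsmoothbase}
Let $\psi:X\to Y$ be a projective fibration between complex manifolds whose general fibre is rationally connected or a point. If $X$ is split, then $Y$ has a unique splitting for which $\psi$ is compatible. There are projective fibrations $X_j\to Y$ of type $j$ and an isomorphism of split manifolds over $Y$
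\[
X\simeq X_1\times_Y\dots\times_Y X_k.
\]
\end{theorem}

When $Y$ is a point this is the product theorem of \cite{H07,OAI26b}, which we use on the smooth fibres. What is new is that the product structure persists across all the singular fibres. The results of \cite{H08} on fibrations in rank two become special cases of the following.

\begin{theorem} \label{thmcorank}
In the situation of theorem \ref{thmmain} the following holds.
\begin{enumerate}
\item If $d_j\geq\rk V_j-1$, then $V_j$ is integrable and $\phi_j$ is a flat fibration of type $j$ from $X$ onto a compact K\"ahler manifold.
\item Suppose that every $j$ satisfies $d_j=0$ or $d_j\geq \rk V_j-1$, as is the case when all the ranks are at most two. Then $X'=X$ and $X\to Y$ is flat.
\end{enumerate}
\end{theorem}

The bound $\rk V_j-1$ cannot be lowered, see examples \ref{exampleblowup} and \ref{examplebracket}. In section \ref{sectionquotient} we specialise to the rational quotient and obtain the fibration that H\"oring proposed.

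\begin{corollary} \label{corquotient}
Suppose in theorem \ref{thmmain} that $\psi$ is the rational quotient map. Then every sum of direct factors of $T_Y$ is integrable. Locally on $Y$, the map $X'\to Y$ is a product $\prod N_j\to\prod U_j$ of fibrations over polydiscs. The factor $V_j$ is integrable as soon as $H^0(F_i,T_{F_i})=0$ for all $i\neq j$.
\end{corollary}

\section{Notation and basic results}

We work with complex analytic spaces and write $\D$ for a disc. A fibration is a proper surjective holomorphic map with connected fibres; modifications are allowed. We call it rationally connected if its general fibre is a rationally connected projective manifold or a point. A fibration $\psi$ is projective if some line bundle is ample on all the fibres. Such a bundle has a metric whose Chern form is positive on $\ker T\psi$. An almost holomorphic fibration on $X$ restricts to a smooth fibration on a Zariski open set $X^*\subset X$, and we only use this restriction. Standard facts on rational connectedness can be found in \cite{Kol96}.

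On a split manifold we set $V^j:=\bigoplus_{i\neq j}V_i$. An analytic subset is {\em invariant} under a subbundle $V\subset T_X$ if the flows of the local sections of $V$ preserve it. This holds as soon as these sections preserve some ideal defining it.

We use canonical resolution of singularities and canonical principalisation of ideals \cite{BM97,Wlo09}. Over a relatively compact open set these are finite sequences of blow-ups with smooth centres, which lie over the singular locus, respectively over the zero set of the ideal. An isomorphism between open subsets (preserving the ideal) lifts to the whole sequence. Applying this to flows, we see that a vector field (preserving the ideal) lifts to each stage and is tangent to the centres.

\begin{theorem} \cite[Thm. 1.1]{OAI26b}, \cite[Thm. 1.4]{H07} \label{thmrc}
Let $Z$ be a rationally connected projective manifold with $T_Z=V_1\oplus V_2$. Then $Z\simeq Z_1\times Z_2$ in such a way that $V_j=p_{Z_j}^*T_{Z_j}$.
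\end{theorem}

The next lemma collects known facts.

\begin{lemma} \label{lemmarc}
Let $\psi:X\to Y$ be a rationally connected fibration between manifolds. If $X$ and $Y$ are compact K\"ahler, then $\psi$ is projective. If $\psi$ is projective, then
\begin{enumerate}
\item every germ $(\D,0)\to Y$ not contained in the $\psi$-singular locus lifts to $X$;
\item $\psi$ has local sections outside an analytic set of codimension at least two;
\item $R^1\psi_*\sO_X=0$.
\end{enumerate}
\end{lemma}

{\bf Proof.} For the projectivity see \cite{CH24}; we recall the argument. Every holomorphic two-form on $X$ comes from $Y$. Let $\beta$ be a rational class close to a K\"ahler class, let $d$ be the dimension of a general fibre $Z$, and set $v:=\beta^d\cdot Z$. By the projection formula the rational class $\beta-\frac{1}{(d+1)v}\psi^*\psi_*\beta^{d+1}$ has type $(1,1)$. It differs from the K\"ahler class $\beta^{1,1}$ by a pull-back, so it is relatively ample.

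Statement (1) is the local form of the Graber--Harris--Starr theorem \cite{GHS03}, \cite[Thm. 7.5]{CT11}. For (2), let $y$ be a general point of a divisor $D=\{t=0\}$ in the $\psi$-singular locus. Lift an arc transverse to $D$ at $y$, and let $x$ be the origin of the lift. Then $d(t\circ\psi)\neq0$ at $x$. By generic smoothness $\psi^{-1}(D)\to D$ is a submersion at $x$, hence so is $\psi$. Statement (3) is \cite[Thm. 7.1]{Kol86}; the torsion-freeness theorem on which it rests holds for analytic spaces by \cite{Tak95}. $\square$

\begin{lemma} \label{lemmabase}
Let $\psi:X\to Y$ be a projective rationally connected fibration between manifolds, with $X$ split. Then $Y$ has a unique splitting for which $\psi$ is compatible. Every smooth fibre $Z$ satisfies $T_Z=\bigoplus_j(T_Z\cap V_j|_Z)$.
\end{lemma}

{\bf Proof.} Let $P_j$ be the projector onto $V_j$. The normal bundle of $Z$ is trivial and $H^0(Z,\Omega_Z)=0$, so $P_j$ preserves $T_Z$. This is the observation of \cite{H08}. The endomorphism induced on $N_{Z/X}$ is constant. Thus over the smooth locus we get projectors $Q_j$ of $T_Y$ with $T\psi\circ P_j=\psi^*Q_j\circ T\psi$. For a local section $s$ of $\psi$ we have $Q_j=T\psi\circ P_j\circ Ts$. By lemma \ref{lemmarc}(2) and Hartogs' theorem the $Q_j$ extend to $Y$. $\square$

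\begin{lemma} \label{lemmaproduct}
Let $Y$ be a split manifold.
\begin{enumerate}
\item Let $f:P\to Y$ be a proper map from a manifold, and let $\lambda:f^*W^j\to T_P$ be a lifting of the inclusion $f^*W^j\subset f^*T_Y$. Then $\lambda$ defines a splitting of $P$ for which $f$ is of type $j$. This applies to the blow-up of a $W^j$-invariant submanifold.
\item Let $f_j:X_j\to Y$ be a fibration of type $j$ for $j=1,\dots,k$. Then $X_1\times_Y\dots\times_YX_k$ is a split manifold. Its projection to $X_j$ is compatible and is an isomorphism on the $j$-th direct factor.
\item Let $X\to Y$ be a fibration of type $i$ and $Y'\to Y$ a blow-up of type $j\neq i$. Then $X\times_YY'$ is a blow-up of type $j$ of $X$, and it is of type $i$ over $Y'$.
\end{enumerate}
\end{lemma}

{\bf Proof.} (1) Take $V_i=\lambda(f^*W_i)$ for $i\neq j$, and let $V_j$ be the kernel of $T_P\to f^*(T_Y/W_j)$. For a blow-up $\lambda$ exists because vector fields tangent to the centre lift.

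(2) Consider the linear map $(v_1,\dots,v_k,w)\mapsto (Tf_j(v_j)-w)_j$ on tangent spaces. It decomposes according to the direct factors. On the $i$-th factors $Tf_j$ is bijective for $j\neq i$. So the $i$-th piece is surjective, and its kernel projects isomorphically to the $i$-th factor of $T_{X_i}$.

(3) The image of $T_X$ contains $W_j$, so $X\to Y$ is transverse to the centre. The preimage of the centre is therefore smooth, and its blow-up is $X\times_YY'$. It is $V^j$-invariant by compatibility. The rest follows from (2). $\square$

\medskip

The last two lemmas replace the local product coordinates which one has for integrable factors. In both of them we consider splittings with two factors.

\begin{lemma} \label{lemmaescape}
Let $N$ be a manifold with $T_N=V_1\oplus V$, and let $A\subset N$ be a nowhere dense $V_1$-invariant analytic subset. Then every $a\in A$ has a neighbourhood $\D\times B$, with $B$ a polydisc, such that the discs $\D\times\{b\}$ are tangent to $V$ and some slice $\{z_0\}\times B$ is disjoint from $A$.
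\end{lemma}

{\bf Proof.} Choose local frames $(\xi_l)$ of $V_1$ and $(\theta_m)$ of $V$. The map
\[
(u,v)\mapsto \exp\Big(\sum u_l\xi_l\Big)\exp\Big(\sum v_m\theta_m\Big)\,a
\]
is a local isomorphism at the origin. Since $A$ is $V_1$-invariant and has no interior, there is a field $\theta=\sum v_m\theta_m$ whose orbit through $a$ is not contained in $A$. Take a flow box for $\theta$ and shrink its transversal. $\square$

\begin{lemma} \label{lemmaextension}
Let $T_Y=W_1\oplus W$, let $f:P\to Y$ be of type $1$, and let $h:N\to Y$ be compatible. Let $A\subset Y$ be a $W_1$-invariant analytic subset such that $h^{-1}(A)$ is nowhere dense. Then every compatible map $g:N\setminus h^{-1}(A)\to P$ with $f\circ g=h$ extends holomorphically to $N$.
\end{lemma}

{\bf Proof.} Write $T_N=V_1\oplus V$. By compatibility the sections of $V_1$ preserve the ideal $\sI_A\cdot\sO_N$, so $h^{-1}(A)$ is $V_1$-invariant. Take a neighbourhood $\D\times B$ of one of its points as in lemma \ref{lemmaescape}. The curves $h(\cdot,b)$ are tangent to $W$. Lifting them to curves tangent to the second factor of $T_P$, with initial value $g(z_0,b)$, amounts to solving an ordinary differential equation. The solution exists on all of $\D$ since $f$ is proper, and it is holomorphic in $b$. It agrees with $g$ near $\{z_0\}\times B$, hence on the connected set $(\D\times B)\setminus h^{-1}(A)$. $\square$

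\section{Fibrations over a smooth base}

In this section we prove theorem \ref{thmsmoothbase}. The factor $X_1$ should be the quotient of $X$ by the vertical part of $V^1$. This quotient is easy to form away from a subset $A\subset Y$. We will see that $A$ is $W_1$-invariant, so that the quotient can be carried across $A$ by parallel transport in the other directions.

\begin{proposition} \label{propfactor}
Let $\psi:X\to Y$ be a projective rationally connected fibration between manifolds, compatible with splittings $T_X=V_1\oplus V$ and $T_Y=W_1\oplus W$. Then $\psi$ is the composition of compatible proper surjective maps
\[
X\stackrel{\pi}{\longrightarrow}X_1\stackrel{f}{\longrightarrow}Y,
\]
where $f$ is a projective fibration of type $1$ and $T\pi$ is an isomorphism on the first factors. On a smooth fibre $Z=F_1\times F$, decomposed as in theorem \ref{thmrc}, the map $\pi$ is the projection to $F_1$.
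\end{proposition}

{\bf Proof.} Let $K\subset X$ be the locus where $V\to\psi^*W$ is not surjective, and let $K_1$ be the locus where $V_1\to\psi^*W_1$ is not surjective. Set $A:=\psi(K)$ and $A_1:=\psi(K_1)$. The $\psi$-singular locus is $A\cup A_1$.

{\it Step 1. The set $A$ is $W_1$-invariant and $A_1$ is $W$-invariant.}
Identify $V^*$ with the annihilator of $V_1$. The formula $\nabla_\xi\alpha=(i_\xi d\alpha)|_V$ defines Bott's partial connection on $V^*$ along $V_1$, and likewise on $W^*$. Since $\psi$ is compatible, $\nabla$ preserves the image of $\psi^*W^*\to V^*$. The sections of $V_1$ therefore preserve the ideal of maximal minors of this map. So $K$ is $V_1$-invariant, and by symmetry $K_1$ is $V$-invariant.

By lemma \ref{lemmaescape}, with the factors exchanged, every point of $K_1$ lies on a disc tangent to $V_1$ and not contained in $K_1$. Hence $K\setminus K_1$ is dense in $K$. Near $x\in K\setminus K_1$ a local section $\eta$ of $W_1$ lifts to a section of $V_1$. Its orbit through $x$ stays in $K$, so the orbit of $\eta$ through $\psi(x)$ stays in $A$. Thus $\eta(\sI_A)$ vanishes on a dense subset of $A$, and $A$ is invariant. The same argument applies to $A_1$. No divisor is invariant under all of $T_Y$, so $A\cap A_1$ has codimension at least two.

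{\it Step 2. Construction over $Y\setminus A$.}
Over this set $R:=\ker(V\to\psi^*W)$ is a subbundle. On the smooth fibres $Z=F_1\times F$ it is the tangent bundle of the second factor. So $R$ is integrable, and its leaves over the smooth locus are compact and simply connected. By Reeb stability they form a smooth family, so they all have the same degree with respect to a $\psi$-ample line bundle.

We now argue as in \cite[Cor. 2.11]{H07}. Locally over $Y$ choose a K\"ahler form in the class of this line bundle. By Bishop's theorem every leaf lies in a limit cycle of general leaves. Hence all the leaves are compact, with locally bounded volume. By \cite{Eps76} the holonomy groups are finite and the leaf space is Hausdorff. The holonomy covering of a leaf is a smooth deformation of general leaves, so it is rationally connected. The leaf is then rationally connected too, hence simply connected, and its holonomy is trivial.

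The leaf space is thus a manifold $X_1$, proper over $Y\setminus A$, and the quotient map $\pi$ is a smooth fibration. The decomposition $\pi^*T_{X_1}=V_1\oplus V/R$ is constant on the fibres of $\pi$, so it descends. Since $V/R\simeq\psi^*W$, the map $f:X_1\to Y\setminus A$ is of type $1$.

We will extend $f$ locally across $A$ as a map of type $1$, in such a way that the preimage of $A$ is nowhere dense. By lemma \ref{lemmaextension} two such extensions are canonically isomorphic, so the local extensions glue.

{\it Step 3. Extension in codimension one.}
Choose an analytic set $\Sigma\subset A$, of codimension at least two in $Y$, which contains $A\cap A_1$ and the points of $A$ where $\psi$ has no local section. Let $U$ be a neighbourhood of a point of $A\setminus\Sigma$ which is disjoint from $A_1$ and over which $\psi$ has a section.

Step 2 with the factors exchanged gives a factorisation of $\psi$ over $U$ into a smooth fibration $\pi_2:\psi^{-1}(U)\to X_2$ and a map $X_2\to U$ of type $2$. Let $s$ be a section of the latter map. The second factor of $T_{X_2}$ is the full preimage of $W$, so it contains $Ts(W)$. Moreover $T\pi_2$ identifies $V$ with this factor. Thus on the manifold $P:=\pi_2^{-1}(s(U))$ the bundle $V\cap T_P$ maps isomorphically to $W$, and $P\to U$ is a submersion of type $1$. Over $U\setminus A$ its fibres have the form $F_1\times\{pt\}$, so there $\pi|_P$ is a compatible isomorphism onto $X_1$. This extends $X_1$ over $Y\setminus\Sigma$.

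{\it Step 4. Extension over $\Sigma$.}
This step is a nonlinear analogue of the extension theorem for vector bundles with connection in \cite{BH99}. Around a point of $\Sigma$ take a neighbourhood $U=\D\times B$ given by lemma \ref{lemmaescape} for the set $A$. The field $\partial_z$ is a section of $W$, so it lifts to $X_1$. In particular $Q:=f^{-1}(\{z_0\}\times B)$ is smooth, and $Q\to B$ is proper and generically a submersion.

The set $\Sigma$ meets each disc $\D\times\{b\}$ in a discrete set. For dimension reasons it misses almost all of these discs. Hence the points of $Q$ whose disc misses $\Sigma$ form a dense subset $Q'$. Take a loop based at $z_0$ in $(\D\times\{b\})\setminus\Sigma$. Transport by the lift of $\partial_z$ along this loop, and along the same loop in nearby discs, gives an automorphism of $Q$ over a neighbourhood of $b$. It is the identity on $Q'$, so it is the identity. Transport therefore defines an isomorphism
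\[
f^{-1}(U\setminus\Sigma)\simeq(\D\times Q)\setminus\Sigma',
\]
where $\Sigma'$ is the preimage of $\Sigma$ under $\D\times Q\to U$.

The projection $\Sigma'\to Q$ has discrete fibres and misses $Q'$. So $\dim\Sigma'<\dim Q$, that is, $\Sigma'$ has codimension at least two. By Hartogs' theorem the lifting $f^*W\to T_{X_1}$ extends to $\D\times Q$. By lemma \ref{lemmaproduct}(1) the map $\D\times Q\to U$ is the required extension.

We now have $f:X_1\to Y$ of type $1$. By lemma \ref{lemmaextension} the map $\pi$ extends to $X$. It is compatible and proper with dense image, so it is surjective and $f$ has connected fibres. As in step 1, the locus where $T\pi$ is not an isomorphism on the first factors is $V$-invariant. It is contained in the $V_1$-invariant set $\psi^{-1}(A)$, so it is empty by lemma \ref{lemmaescape}.

{\it Step 5. The map $f$ is projective.}
Let $\Theta$ be a Chern form of a $\psi$-ample line bundle which is positive on $\ker T\psi$, and set $e:=\dim X-\dim X_1$. The closed real $(1,1)$-current $\pi_*\Theta^{e+1}$ has integral class, so it is the curvature current of a line bundle $L$ on $X_1$. Over $Y\setminus A$ the map $\pi$ is a submersion. There the current is smooth and positive on $\ker Tf$, so $L$ is ample on the fibres.

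By lemma \ref{lemmaescape} any other fibre is carried isomorphically to one of these by the flow of a vector field. A flow preserves $c_1(L)$, and ampleness is a numerical property. Hence $L$ is ample on every fibre. $\square$

\medskip

{\bf Proof of theorem \ref{thmsmoothbase}.}
The splitting of $Y$ is given by lemma \ref{lemmabase}. Apply proposition \ref{propfactor} to each decomposition $T_X=V_j\oplus V^j$. We obtain maps $\pi_j:X\to X_j$, and by lemma \ref{lemmaproduct}(1) a splitting of $X_j$ with $k$ factors for which $X_j\to Y$ is of type $j$. The $\pi_j$ are compatible because $\psi$ is. By lemma \ref{lemmaproduct}(2) the map
\[
(\pi_1,\dots,\pi_k):X\to X_1\times_Y\dots\times_YX_k
\]
is an isomorphism on each direct factor. It is proper and its target is connected, so it is a finite \'etale covering. The general fibre of the target over $Y$ is simply connected and the fibres of $\psi$ are connected. So the covering has degree one. $\square$

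\section{Resolving the indeterminacies}

We first resolve a single fibration $\phi_j$. As in \cite{H08} we start from the cycle space. The aim is to make the complementary factor act on it by vector fields, since canonical resolutions respect such an action.

\begin{proposition} \label{propresolution}
Let $X$ be a compact K\"ahler manifold with $T_X=V_1\oplus V$. Let $\phi:X^*\to Y^*$ be a smooth fibration on a non-empty Zariski open subset, whose fibres $F$ are rationally connected and tangent to $V_1$. Then there are a sequence $\mu:X'\to X$ of blow-ups of type $1$, isomorphic over $X^*$, and a split compact K\"ahler manifold $Y$ containing $Y^*$ as a Zariski open set, such that $\phi$ extends to a fibration $\phi':X'\to Y$ of type $1$.

If $\dim F\geq\rk V_1-1$, we can take $X'=X$ and $\phi'$ is flat.
\end{proposition}

{\bf Proof.} We may suppose $\dim F>0$.

{\it Step 1. The cycle space.}
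A cycle close to a fibre lies over a Stein open subset of $Y^*$, so it is a fibre. Thus the fibres form an open subset of the cycle space $\mathcal C(X)$ \cite{Bar75}. Let $C$ be the normalisation of the component containing them. It is a compact K\"ahler space \cite{Fuj78,BV89}. The cycles contained in $X^*$ form a connected Zariski open subset of $C$, in which the fibres are open and closed. So this subset is $Y^*$.

Let $\Gamma$ be the normalised universal family, with projections $p:\Gamma\to X$ and $q:\Gamma\to C$. The map $q$ is equidimensional, and $p$ identifies $q^{-1}(Y^*)$ with $X^*$. Choose K\"ahler resolutions $\hat\Gamma\to\hat C$ of $\Gamma\to C$ which leave $X^*$ and the smooth locus of $C$ unchanged. Denote by $\hat p,\hat q$ the maps from $\hat\Gamma$ to $X$ and $C$. By lemma \ref{lemmarc} there is a smooth Zariski open set $C^1\supset Y^*$, with complement of codimension at least two, over which $\hat q$ is flat, has local sections, and satisfies $R^1\hat q_*\sO_{\hat\Gamma}=0$.

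{\it Step 2. A uniform estimate.}
The bundle $V|_F$ is a direct factor of the trivial bundle $N_{F/X}$. Hence $T\phi$ identifies $V|_{X^*}$ with $\phi^*W^\circ$ for a subbundle $W^\circ\subset T_{Y^*}$, whose fibres are the spaces $H^0(F,V|_F)$. Fix a hermitian metric on $V$. We claim that there is a constant $M$, independent of $F$, such that
\[
(*)\qquad |\sigma(x)|\leq M\,|\sigma(x')| \qquad \mbox{for all } \sigma\in H^0(F,V|_F),\ x,x'\in F.
\]
Bott's partial connection on $V$ along $V_1$ restricts to a holomorphic connection on $V|_F$. Since $H^0(F,\Omega_F)=0$, the section $\sigma$ is parallel. The partial connection is defined on the compact manifold $X$, so it differs from the Chern connection by a bounded tensor. Thus for $\sigma\neq0$ the function $\log|\sigma|$ is uniformly Lipschitz on $F$.

It remains to bound the intrinsic diameter of $F$. The fibres are minimal submanifolds of $X$ and all have the same volume. By the monotonicity formula their intrinsic balls of a fixed small radius have volume bounded below. This bounds the length of a minimising geodesic and proves $(*)$.

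We give $W^\circ$ the norm $\|\sigma\|=\max_F|\sigma|$. Let $\tau:T\to C$ be a map from a connected normal space whose image meets $Y^*$. A {\em bounded frame} near a point of $T$ is a frame of $\tau^*W^\circ$, defined on the part of a neighbourhood lying over $Y^*$, in which this norm is uniformly equivalent to the euclidean norm. By Riemann's extension theorem two bounded frames differ by an invertible holomorphic matrix. If they exist near every point, they define a vector bundle $W_T$ on $T$, and this construction commutes with pull-back.

If $\tau$ has a lift $s:T\to\Gamma$, then $(*)$ shows that $W_T$ exists and equals $(p\circ s)^*V$. In particular $W_\Gamma=p^*V$, and $W_{C^1}$ exists.

{\it Step 3. Local sections of $W_{C^1}$ are holomorphic vector fields on $C^1$ and on $q^{-1}(C^1)$.}
Let $U\subset C^1$ be a small polydisc around a point $c$, and set $N:=\hat q^{-1}(U)$. The bundle $\hat p^*V=\hat q^*W_{C^1}$ is trivial on $N$, so $H^1(N,\hat p^*V)=0$.

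Let $J_m\to X$ be the bundle of $m$-jets of curves tangent to $V$. Then $J_1=V$, and $J_{m+1}\to J_m$ is a torsor under the pull-back of $V$; this does not require integrability. A section $\sigma$ of $W_{C^1}$ over $U$ defines a map $N\to J_1$. By the vanishing of $H^1$ it lifts successively to all the $J_m$. We obtain a formal deformation of $\hat p:N\to X$, in a parameter $t$, with first order term $\sigma$.

Since $N\to U$ is proper and flat, the maps from its fibres to $X$ are represented by a complex space over $U$ \cite{Pou69}. Embed the relevant germ of this space in $U\times\C^n$. The formal deformation is a solution of its equations of the form
\[
h_0(u)+t\,h_1(u)+t^2\,h_2(u,t),
\]
where $h_0,h_1$ converge and $h_2$ is formal. By Artin's theorem \cite{Art68} there is also a solution with the same $h_0,h_1$ and a convergent $h_2$. After shrinking $U$ we get a holomorphic map $\Phi:N\times\D\to X$ with $\Phi_0=\hat p$ and $\partial_t\Phi|_{t=0}=\sigma$.

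The direct images of the fibres of $\hat q$ under $\Phi_t$ form an analytic family of cycles \cite{Bar75}. For $u\in Y^*$ and small $t$ they are fibres of $\phi$. Since $U\times\D$ and $N\times\D$ are connected and normal, we obtain maps to the normalisations
\[
U\times\D\to C,\qquad N\times\D\to\Gamma,
\]
which are the natural maps for $t=0$. Their derivatives at $t=0$ are derivations of $\sO_U$ and, as $\Gamma$ is normal, of $\sO_{q^{-1}(U)}$. Over $Y^*$ they are $\sigma$, regarded as a section of $W^\circ\subset T_{Y^*}$ and of $V\subset T_{X^*}$.

{\it Step 4. Charts on $C$.}
At the other points of $C$ we produce bounded frames on finite coverings. Call a finite Galois covering of normal germs $(\tilde C,\tilde c)\to(C,c)$ a {\em chart} if $W_{\tilde C}$ exists and the Galois group $G$ acts faithfully on its fibre at $\tilde c$.

Charts exist. Indeed $q$ is equidimensional, so it has a local multisection. Hence some Galois covering $(C_1,c_1)\to(C,c)$, with group $G_1$, lifts to $\Gamma$. The bundle $W_{C_1}$ is $G_1$-equivariant by its definition. By averaging it has a frame whose linear span is $G_1$-stable. If $H$ is the kernel of this representation, the frame descends to a bounded frame on $\tilde C:=C_1/H$, which is a chart. The same frame shows that the germ of $\tilde C$ at any nearby point is a chart, with the stabiliser as its group.

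Charts are unique up to isomorphism over $C$. To see this, dominate two of them by a Galois covering $C_1$. Both are the quotient of $C_1$ by the kernel of the action on the fibre of $W_{C_1}$.

In particular $\tilde C\to C$ is \'etale over $C^1$. Let $\tilde\Gamma$ be the normalised main component of $\Gamma\times_C\tilde C$; it is equidimensional over $\tilde C$. By step 3 a section of $W_{\tilde C}$ defines vector fields on $\tilde C$ and $\tilde\Gamma$ outside sets of codimension at least two. By normality they extend.

{\it Step 5. Construction of $Y$.}
Cover $C$ by finitely many relatively compact charts, and take the canonical resolution of their disjoint union. For each chart we get a $G$-equivariant resolution $\tilde Y\to\tilde C$.

We claim that $G$ acts freely on $\tilde Y$. Let $g\in G$ have order $m$ and fix a point. In local coordinates $g=\mbox{diag}(\zeta^{a_i})$, where $\zeta=e^{2\pi i/m}$ and all $a_i\geq1$. For general constants $c_i$ the arc $\gamma(t)=(c_it^{a_i})_i$ meets the preimage of $Y^*$, and $\gamma(\zeta t)=g\gamma(t)$. Its image in $C$ is therefore of the form $\bar\gamma(t^m)$. By lemma \ref{lemmarc}(1) the arc $\bar\gamma$ lifts to $\Gamma$. Thus $\gamma^*W_{\tilde Y}$ has a frame invariant under $t\mapsto\zeta t$. So $g$ acts trivially on the fibre of $W_{\tilde Y}$ at $\gamma(0)$. By the definition of a chart, $g=1$.

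By the uniqueness of charts, the manifolds $\tilde Y/G$ and their exceptional divisors glue. They give a projective resolution $Y\to C$, isomorphic over $Y^*$. So $Y$ is a compact K\"ahler manifold on which $W_Y$ exists.

Let $\Gamma'$ be the normalised graph of $X\dashrightarrow Y$. A section of $W_{\tilde C}$ defines vector fields on $\tilde\Gamma$ and $\tilde Y$ lying over the same field on $\tilde C$. Their flows act on the normalised main component of $\tilde\Gamma\times_{\tilde C}\tilde Y$. This space is $\Gamma'\times_Y\tilde Y$, which is \'etale over $\Gamma'$. These sections generate $W_{\Gamma'}$, which is the pull-back of $V$. Hence every local section of $V$ lifts to a holomorphic vector field on $\Gamma'$.

{\it Step 6. Construction of $X'$.}
The sections of $V$ also lift to the canonical resolution $\Gamma''$ of $\Gamma'$. This manifold is K\"ahler, so $p'':\Gamma''\to X$ is projective by lemma \ref{lemmarc}. Since $X$ is smooth, there is an effective exceptional divisor $E$ such that $-E$ is relatively very ample. Set $\sI:=p''_*\sO(-E)$. Its zero set $I$ is the indeterminacy locus of $X\dashrightarrow Y$. The lifted flows preserve each exceptional divisor, so the sections of $V$ preserve $\sI$.

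Let $\mu:X'\to X$ be the canonical principalisation of $\sI$. At each stage the lifted sections of $V$ generate the second direct factor and are tangent to the centre. So $\mu$ is a sequence of blow-ups of type $1$. It factors through $\Gamma''$, which gives the fibration $\phi':X'\to Y$.

By lemma \ref{lemmabase} we have a splitting $T_Y=W_1\oplus W$ for which $\phi'$ is compatible. The map $\mu^*V=\phi'^*W_Y\to\phi'^*W$ is the pull-back of a map $W_Y\to W$ between bundles of the same rank. The latter is surjective wherever $\phi'$ has a local section. Its determinant thus vanishes on no divisor, and $\phi'$ is of type $1$.

{\it Step 7. The case $\dim F\geq\rk V_1-1$.}
Here $\rk W_1\leq1$. The analytic set $D:=\phi'(\mu^{-1}(I))$ is disjoint from $Y^*$. It is $W$-invariant, because $I$ is $V$-invariant and both maps are of type $1$. Suppose that there is a point $x\in I$. By Zariski's main theorem $\phi'(\mu^{-1}(x))$ has positive dimension. It is tangent to $W_1$, since $\ker T\mu$ lies in the first factor of $T_{X'}$. So $\rk W_1=1$ and $D$ contains a germ of a $W_1$-leaf. This contradicts lemma \ref{lemmaescape} with the factors exchanged. Hence $I=\emptyset$ and $X'=X$.

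The locus in $Y$ where the fibre dimension jumps has codimension at least two and is $W$-invariant. A non-empty $W$-invariant set has dimension at least $\rk W\geq\dim Y-1$. So $\phi'$ is an equidimensional map of manifolds, hence flat. $\square$

\medskip

{\bf Proof of theorem \ref{thmmain}.}
Restrict $\psi$ to a smooth fibration $X^*\to S^*$ with rationally connected fibres. We claim that after blow-ups as in (1), isomorphic over $X^*$, it extends to a fibration $X'\to Y$ onto a compact K\"ahler manifold. We argue by induction on the number of non-zero $d_j$. If there is none, take $X'=Y=X$.

Suppose for instance that $d_1>0$. By theorem \ref{thmrc} the bundle $T_{X^*/S^*}\cap V_1$ is a foliation with compact rationally connected leaves. By Reeb stability it defines a smooth fibration $\phi_1:X^*\to Y_1^*$. Proposition \ref{propresolution}, applied to $V_1\oplus V^1$, extends it to a fibration $X^{(1)}\to Y_1$ of type $1$. Here $X^{(1)}\to X$ consists of blow-ups of type $1$, and there are none if $d_1\geq\rk V_1-1$. By lemma \ref{lemmabase} the manifold $Y_1$ has a splitting with $k$ factors.

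For the smooth fibration $Y_1^*\to S^*$ the number $d_1$ is zero. The other numbers $d_j$ and the ranks of the other factors are unchanged. By induction it extends to a fibration $Y_1'\to Y$, where $Y_1'\to Y_1$ consists of blow-ups of permitted types $j\neq1$. By lemma \ref{lemmaproduct}(3) the manifold $X':=X^{(1)}\times_{Y_1}Y_1'$ is obtained from $X^{(1)}$ by blow-ups of the same types. This proves the claim.

The fibration $X'\to Y$ is projective by lemma \ref{lemmarc}, so theorem \ref{thmsmoothbase} applies. The factors $X_j$ are projective over $Y$, hence K\"ahler. $\square$

\medskip

{\bf Proof of theorem \ref{thmcorank}.}
The flat fibration in (1) is given by proposition \ref{propresolution}. The bundle $V_j$ is the preimage of a subbundle of rank at most one, so it is integrable. In case (2) the induction above involves no blow-up, and it writes $X\to Y$ as a composition of flat fibrations. $\square$

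\section{An application to the rational quotient map}
\label{sectionquotient}

So far we have not used any integrability on the base. For the rational quotient it follows from a positivity result: on a compact K\"ahler manifold that is not uniruled, every torsion-free quotient of the cotangent bundle has pseudoeffective determinant \cite{Ou25,CP25}. For projective manifolds one can use \cite[Thm. 1.3]{H07} instead, whose argument we follow.

\medskip

{\bf Proof of corollary \ref{corquotient}.}
The manifold $Y$ is not uniruled \cite{GHS03}, so $\det W_j^*$ is pseudoeffective. The bundle $W^j$ is the kernel of a form with values in $\det W_j$, so it is integrable by Demailly's theorem \cite{Dem02}. Local first integrals of $W^1,\dots,W^k$ give coordinate polydiscs $U=\prod U_j$ in which $W_j$ is tangent to $U_j$. This proves the first statement.

For $i\neq j$ the coordinate fields of $U_i$ lift to $X_j$. Their flows, taken in a fixed order, identify the part of $X_j$ over $U$ with $N_j\times\prod_{i\neq j}U_i$ for a fibration $N_j\to U_j$. The fibre product of these spaces over $U$ is $\prod N_j$.

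Finally, lift two coordinate fields of $U_j$ to $X_i$, where $i\neq j$. Their bracket is tangent to the fibres, so it vanishes if $H^0(F_i,T_{F_i})=0$. If this holds for all $i\neq j$, the $j$-th direct factor is integrable on the fibre product of the $X_i$ with $i\neq j$. Its preimage under $\phi_j$ is $V_j$. $\square$

\medskip

We close with two examples in which $\rk V_1=3$ and $d_1=1$. They show that the bound in theorem \ref{thmcorank} is sharp.

\begin{example} \label{exampleblowup}
The blow-ups in theorem \ref{thmmain} cannot be omitted. Let $A$ be an abelian surface. The involution $(a,z)\mapsto(-a,-z)$ of $A\times\PP^1$ has $32$ fixed points. Blow them up and let $T$ be the quotient, which is a smooth projective threefold. Give $X=T\times\PP^1$ the product splitting. Its rational quotient is bimeromorphic to the Kummer K3 surface $S$ of $A$.

Every smooth compact model of $S$ maps holomorphically to $S$. So if the rational quotient map of $X$ were a fibration onto a manifold, the map $T\dashrightarrow S$ would be holomorphic. But near the image of $(0,1)$ the threefold $T$ is isomorphic to $A\times\PP^1$, and $A\dashrightarrow S$ is not defined at $0$.
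\end{example}

\begin{example} \label{examplebracket}
The connections on the factors $X_j\to Y$ need not be flat. Following \cite[2.2]{Bea00}, take a basis $u_1,u_2$ of the vector fields on $A$ and two non-commuting vector fields $s_1,s_2$ on $\PP^1$. The fields $u_i+s_i$ span a non-integrable complement $H$ of $T_{\PP^1}$ on $A\times\PP^1$. On $X=(A\times\PP^1)^2$ set
\[
V_1=p_1^*H\oplus p_2^*T_{\PP^1},\qquad V_2=p_1^*T_{\PP^1}\oplus p_2^*H.
\]
Neither factor is integrable, and theorem \ref{thmmain} holds with $X'=X$, $Y=A\times A$ and $X_j=Y\times\PP^1$.
\end{example}

\begin{thebibliography}{DPPT22}

\bibitem[Art68]{Art68} M. Artin, On the solutions of analytic equations, Invent. Math. 5 (1968).

\bibitem[Bar75]{Bar75} D. Barlet, Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie, Lecture Notes in Math. 482, Springer, 1975.

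\bibitem[BV89]{BV89} D. Barlet, J. Varouchas, Fonctions holomorphes sur l'espace des cycles, Bull. Soc. Math. France 117 (1989).

\bibitem[Bea00]{Bea00} A. Beauville, Complex manifolds with split tangent bundle, in: Complex analysis and algebraic geometry, de Gruyter, 2000.

\bibitem[BM97]{BM97} E. Bierstone, P. Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, Invent. Math. 128 (1997).

\bibitem[BPT06]{BPT06} M. Brunella, J. V. Pereira, F. Touzet, K\"ahler manifolds with split tangent bundle, Bull. Soc. Math. France 134 (2006).

\bibitem[BH99]{BH99} N. Buchdahl, A. Harris, Holomorphic connections and extension of complex vector bundles, Math. Nachr. 204 (1999).

\bibitem[CP25]{CP25} J. Cao, M. P\u{a}un, Remarks on relative canonical bundles and algebraicity criteria for foliations in K\"ahler context, arXiv:2502.02183.

\bibitem[CH24]{CH24} B. Claudon, A. H\"oring, Projectivity criteria for K\"ahler morphisms, arXiv:2404.13927.

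\bibitem[CT11]{CT11} J.-L. Colliot-Th\'el\`ene, Vari\'et\'es presque rationnelles, leurs points rationnels et leurs d\'eg\'en\'erescences, in: Arithmetic geometry, Lecture Notes in Math. 2009, Springer, 2011.

\bibitem[Dem02]{Dem02} J.-P. Demailly, On the Frobenius integrability of certain holomorphic $p$-forms, in: Complex geometry (G\"ottingen, 2000), Springer, 2002.

\bibitem[DPPT22]{DPPT22} S. Druel, J. V. Pereira, B. Pym, F. Touzet, A global Weinstein splitting theorem for holomorphic Poisson manifolds, Geom. Topol. 26 (2022).

\bibitem[Eps76]{Eps76} D. B. A. Epstein, Foliations with all leaves compact, Ann. Inst. Fourier 26 (1976).

\bibitem[Fuj78]{Fuj78} A. Fujiki, Closedness of the Douady spaces of compact K\"ahler spaces, Publ. RIMS 14 (1978).

\bibitem[GHS03]{GHS03} T. Graber, J. Harris, J. Starr, Families of rationally connected varieties, J. Amer. Math. Soc. 16 (2003).

\bibitem[H07]{H07} A. H\"oring, Uniruled varieties with split tangent bundle, Math. Z. 256 (2007), arXiv:math/0505327.

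\bibitem[H08]{H08} A. H\"oring, The structure of uniruled manifolds with split tangent bundle, Osaka J. Math. 45 (2008), arXiv:math/0612635.

\bibitem[H26]{H26} A. H\"oring, Fano varieties with split tangent sheaf, arXiv:2602.15427.

\bibitem[Kol86]{Kol86} J. Koll\'ar, Higher direct images of dualizing sheaves I, Ann. of Math. 123 (1986).

\bibitem[Kol96]{Kol96} J. Koll\'ar, Rational curves on algebraic varieties, Springer, 1996.

\bibitem[OAI26a]{OAI26a} OpenAI, Universal-cover splitting for compact K\"ahler manifolds, preprint, September 2026, github.com/openai/math.

\bibitem[OAI26b]{OAI26b} OpenAI, Integrability of split tangent bundles on rationally connected manifolds, preprint, September 2026, github.com/openai/math.

\bibitem[Ou25]{Ou25} W. Ou, A characterization of uniruled compact K\"ahler manifolds, arXiv:2501.18088.

\bibitem[Pou69]{Pou69} G. Pourcin, Th\'eor\`eme de Douady au-dessus de $S$, Ann. Scuola Norm. Sup. Pisa 23 (1969).

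\bibitem[Tak95]{Tak95} K. Takegoshi, Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms, Math. Ann. 303 (1995).

\bibitem[W\l o09]{Wlo09} J. W\l odarczyk, Resolution of singularities of analytic spaces, Proceedings of G\"okova Geometry-Topology Conference 2008, 2009.

\end{thebibliography}

\end{document}
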